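\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\bt}{\mathbf t}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}

\title{Solvable Many-Body Rational Potentials\\ and Exceptional Orthogonal
Polynomials in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exceptional orthogonal polynomials that do not reduce to one-variable families
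are constructed in any number of variables. Two Calogero models of type $B$, with
$m$ and $n$ particles, are coupled by a rational term that is regular inside the
configuration space. The resulting Hamiltonian is shown to be strictly isospectral
to the uncoupled one. Its wavefunctions contain explicit polynomials, labelled by
two partitions and starting at degree $mn$, which are complete and orthogonal for a
positive weight. For $m=n=1$ one recovers the $X_1$-Jacobi polynomials and
Quesne's extended Scarf~I potential. A Bochner-type theorem is then proved in every
dimension: a Hamiltonian of oscillator type is exceptional if and only if its extra
poles lie on hyperplanes satisfying the locus equations, and it is then a Darboux
transform of a Calogero Hamiltonian. Finally, exceptional extensions without real
poles of the oscillator or of a repulsive Calogero model are shown to separate. In
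particular, regular exceptional Hermite systems in several variables are products
of one-variable ones.
\end{abstract}

\noindent\emph{Key words:} Schr\"odinger equation; Calogero models; exceptional
orthogonal polynomials; Jack polynomials; Darboux transformations

\noindent\emph{Mathematics Subject Classification:} 33C52; 81Q05; 81Q60; 81R12

\section{Introduction}

Exceptional orthogonal polynomials are complete systems of polynomial
eigenfunctions of a Sturm--Liouville problem from which some degrees are missing
\cite{gkm}. Quesne \cite{q08,q09} found that they govern rational extensions of the
radial oscillator and Scarf~I potentials, and that these extensions are
supersymmetric partners of conventional potentials. The one-variable theory is now
well understood. Infinite families have been constructed \cite{os,ggm}, every
exceptional family is a Darboux transform of a classical one \cite{gfgm19}, and the
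Jacobi case has been listed in full \cite{gfgm24}.

Much less is known in several variables, where the Hermite and Laguerre polynomials
are replaced by the wavefunctions of the Calogero models \cite{bf}. The complete
exceptional systems with a positive weight that we know of all come from
one-variable families by separation in Cartesian \cite{kyk} or polar \cite{ptv}
coordinates. The extension of the Calogero model in \cite{bmr} is only quasi-exactly
solvable. Two basic questions therefore remain. Are there exceptional orthogonal
polynomials that really involve many variables? And which potentials can have them?

The closest earlier work belongs to the theory of integrable systems. Hyperplane
arrangements satisfying the so-called locus equations were studied by Chalykh, Feigin
and Veselov \cite{cfv}, and with an oscillator term by Chalykh and Oblomkov \cite{co}.
Berest and Veselov \cite{bv} proved that the poles of a Darboux transform of the
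Laplacian lie on hyperplanes. Berest and Chalykh \cite{bc} added a Calogero
background and constructed intertwining operators; their planar examples involve
exceptional Jacobi operators. Deformed Calogero operators with two species of
particles are due to Sergeev and Veselov \cite{sv04,sv05}, and their Laguerre-type
eigenfunctions were studied in \cite{dh}. Integral orthogonality relations for
systems of this kind have been obtained by moving the contour into the complex domain
\cite{ahl,fhv}.

Here we address both questions for Hamiltonians of oscillator type in Euclidean
space. We first construct an exactly solvable self-adjoint Hamiltonian with $m+n$
particles whose wavefunctions give exceptional orthogonal polynomials for a positive
weight (Theorem~\ref{thm:main}). Its differential expression is the rational
$BC(m,n)$ operator of \cite{sv04}, with an oscillator term and with one species
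rotated to the imaginary axis. What is new is its solution in $L^2$ of a real
chamber. This requires polynomials other than the usual ones, forming a space
without constants. We then characterize all exceptional potentials of oscillator
type (Theorem~\ref{thm:bochner}). Lastly we show that, for repulsive couplings, the
rational terms must have poles on the real space if variables are not to separate
(Theorem~\ref{thm:sep}). In our example these poles sit on edges of the chamber.

Section~\ref{s2} deals with the many-body potential and its polynomials, and
Section~\ref{s3} with the general theory. Section~\ref{s4} gathers some comments, and
a gauge transformation is carried out in the Appendix.

\section{Two-species Calogero potential}\label{s2}

The Calogero potential of type $B_m$ is
\[
 V_m^{g,\alpha}(x)=\sum_{i=1}^m\Big(x_i^2+\frac{\alpha^2-\frac14}{x_i^2}\Big)
 +4g(g-1)\sum_{i<i'}\frac{x_i^2+x_{i'}^2}{(x_i^2-x_{i'}^2)^2}.
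\]
For $m=1$ it is the radial oscillator. Throughout this section
\[
 m,n\ge1,\qquad d=m+n,\qquad g>0,\qquad \beta>0,\qquad \alpha=g\beta .
\]
We start from the uncoupled Hamiltonian
$H_0=-\Delta+V_m^{g,\alpha}(x)+V_n^{1/g,\beta}(y)$ on the chamber
$\cC=\{x_1>\dots>x_m>0,\ y_1>\dots>y_n>0\}$. Put $s_i=x_i^2$ and $t_j=y_j^2$, and let
$\cP$ be the ring of polynomials symmetric in the $s_i$ and, separately, in the
$t_j$. The wavefunctions of $H_0$ are elements of $\cP$ multiplied by
\[
 \Phi=\prod_{i<i'}(s_i-s_{i'})^{g}\prod_{j<j'}(t_j-t_{j'})^{1/g}
 \prod_i x_i^{\alpha+\frac12}\prod_j y_j^{\beta+\frac12}\;e^{-\frac12(|x|^2+|y|^2)} .
\]
They are labelled by pairs of partitions $\mu$, $\nu$ with at most $m$ and $n$ parts,
and their energies are \cite{bf}
\begin{equation}\label{energy}
 E_{\mu\nu}=E_0+4(|\mu|+|\nu|),\qquad
 E_0=2m(\alpha+1)+2n(\beta+1)+2gm(m-1)+\tfrac2g n(n-1).
\end{equation}

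For $\theta>0$ we write $P^\theta_\lambda$ for the monic Jack polynomial whose
parameter in \cite{mac} is $1/\theta$. If a box of $\lambda$ has arm length $a$ and
leg length $l$, we set
\[
 b^\theta_\lambda(\square)=\frac{a+\theta(l+1)}{a+1+\theta l},\qquad
 b^\theta_\lambda=\prod_{\square\in\lambda}b^\theta_\lambda(\square).
\]
We abbreviate $P=P^g$, $b=b^g$, $\tilde P=P^{1/g}$ and $\tilde b=b^{1/g}$. A prime
denotes the conjugate partition and $(u)_k$ is the Pochhammer symbol.

\subsection{Rationally-extended potential}

The Hamiltonian to be solved is
\begin{equation}\label{H}
 H=H_0+4(1-g)\sum_{i=1}^m\sum_{j=1}^n\frac{x_i^2-gy_j^2}{(x_i^2+gy_j^2)^2}.
\end{equation}
The new term is real and has no singularity in $\cC$. Let
$\tau=\prod_{i,j}(s_i+gt_j)$. It is shown in the Appendix that
\begin{equation}\label{gauge}
 H\,\frac{\Phi F}{\tau}=\frac{\Phi}{\tau}\,(4\cE-4\cD+E_0-4mn)F,
\end{equation}
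where $\cE=\sum s_i\p_{s_i}+\sum t_j\p_{t_j}$ and
\begin{gather}
 \cD=\cD_m^{g,\alpha}(s)+\cD_n^{1/g,\beta}(t)
 -2\sum_{i,j}\frac{s_i\p_{s_i}+gt_j\p_{t_j}+\alpha}{s_i+gt_j},\label{D}\\
 \cD_m^{g,\alpha}(s)=\sum_i\big(s_i\p_{s_i}^2+(\alpha+1)\p_{s_i}\big)
 +2g\sum_{i\ne i'}\frac{s_i}{s_i-s_{i'}}\,\p_{s_i}.\nonumber
\end{gather}
The poles in \eqref{D} lead us to the space $U$ of all $F\in\cP$ such that
\begin{equation}\label{U}
 (s_i\p_{s_i}+gt_j\p_{t_j}+\alpha)F=0\quad\text{on } s_i+gt_j=0,
 \qquad\text{for all } i,j.
\end{equation}
This space is graded and contains $\tau^2\cP$. It is stable under multiplication by
the deformed power sums
\[
 p_r=\sum_i s_i^r+(-g)^{r-1}\sum_j t_j^r,\qquad r\ge1 .
\]

\begin{theorem}\label{thm:main}
The space $U$ has a basis of homogeneous polynomials $J_{\mu\nu}$, of degree
$mn+|\mu|+|\nu|$, given by \eqref{J} below. Put
$\hat L_{\mu\nu}=e^{-\cD}J_{\mu\nu}$ and $\psi_{\mu\nu}=\Phi\hat L_{\mu\nu}/\tau$.
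\begin{enumerate}
\item[(a)] The $\hat L_{\mu\nu}$ are polynomials, and
$H\psi_{\mu\nu}=E_{\mu\nu}\psi_{\mu\nu}$.
\item[(b)] The $\psi_{\mu\nu}$ form an orthogonal basis of $L^2(\cC)$. Hence $H$ is
essentially self-adjoint on their span, and its spectrum is \eqref{energy}, with the
same multiplicities as for $H_0$.
\item[(c)] Up to a positive factor independent of $\mu$ and $\nu$,
$\|\psi_{\mu\nu}\|^2$ equals
\begin{equation}\label{norm}
 h_{\mu\nu}=N_m^{g,\alpha}(\mu)\,N_n^{1/g,\beta}(\nu)
 \prod_{i=1}^m\prod_{j=1}^n\frac{e_{ij}+1}{e_{ij}+g},
\end{equation}
where $e_{ij}=\alpha+\mu_i+n-j+g(\nu_j+m-i)$ and
\[
 N_m^{\theta,\alpha}(\mu)=\frac1{b^\theta_\mu}\prod_{i=1}^m
 \big(\theta(m-i+1)\big)_{\mu_i}\big(\alpha+1+\theta(m-i)\big)_{\mu_i}.
\]
\item[(d)] For $g\ne1$, the potential is not a sum of two functions on mutually
orthogonal proper subspaces of $\R^d$.
\end{enumerate}
\end{theorem}

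Part (d) is immediate. The potential has poles on the hyperplanes
$x_i=\pm\sqrt{-g}\,y_j$. Their normals span $\C^d$ and cannot be divided into two
mutually orthogonal sets, whereas a splitting of the potential would divide them in
this way. The other parts are proved in the next two subsections.

\subsection{Determination of wavefunctions}

We begin with an upper bound on the size of $U$. The leading-term argument is
modelled on that of \cite{sv04} for deformed symmetric polynomials.

\begin{lemma}\label{lem:lead}
Let $0\ne F\in U$.
\begin{enumerate}
\item[(i)] For the lexicographic order $s_1>\dots>s_m>t_1>\dots>t_n$, the leading
monomial of $F$ is divisible by $(s_1\cdots s_m)^n$.
\item[(ii)] For positive $s_i$ and $t_j$, each monomial of degree $N$ in $F$ is at
most a constant times $\tau\max(s,t)^{N-mn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sum_{k\le l}s_m^kR_k(t)$, with $R_l\neq0$, be the coefficient in $F$ of the
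leading monomial in $s_1,\dots,s_{m-1}$. By \eqref{U},
\[
 \sum_k(-gt_j)^k(k+\alpha+gt_j\p_{t_j})R_k=0,\qquad j=1,\dots,n .
\]
The operator $k+\alpha+gt_j\p_{t_j}$ multiplies each monomial by a positive number,
so it does not change the leading monomial $t^{\omega_k}$ of a nonzero $R_k$. The
highest terms must cancel. For each $j$ there are thus $k\ne k'$ with
$\omega_k-\omega_{k'}=(k'-k)\mathbf e_j$, where $\mathbf e_j$ is the $j$th unit
vector. Join $k$ and $k'$ by an edge. Since the $\mathbf e_j$ are linearly
independent, these $n$ edges form no cycle. They involve at least $n+1$ vertices, so
$l\ge n$. By symmetry, the exponents of the other $s_i$ in the leading monomial are
at least $l$.

(ii) Choose $m'$ of the $s_i$ and $n'$ of the $t_j$, and expand $F$ in the remaining
variables. The homogeneous components of each coefficient satisfy \eqref{U} in the
chosen variables. By (i), every monomial of $F$ has degree at least $m'n'$ in them.

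Now arrange all the variables as $v_1\le\dots\le v_d$. Let $f_k$ be the number of
variables among $v_1,\dots,v_{k-1}$ of the species opposite to $v_k$. Then
$\tau\ge c\prod v_k^{f_k}$ with $c>0$. If $\prod v_k^{a_k}$ occurs in $F$, we have
just seen that $A_k=\sum_{i\le k}(a_i-f_i)\ge0$ for all $k$. Hence
\[
 \prod_k v_k^{a_k-f_k}=v_d^{A_d}\prod_{k<d}(v_k/v_{k+1})^{A_k}\le v_d^{N-mn}.\qedhere
\]
\end{proof}

To produce elements of $U$, we use the homomorphism $\varphi$ that sends the $r$th
power sum of the ring of symmetric functions to $p_r$. The images
$\varphi(P_\lambda)$ are the super-Jack polynomials \cite{sv05}. The duality and
branching rules for Jack polynomials \cite[Ch.~VI, \S\S7, 10]{mac} give
\begin{gather}
 \varphi(P_\lambda)=\sum_\kappa P_{\lambda/\kappa}(s)\,
 \tilde b_{\kappa'}\tilde P_{\kappa'}(gt),\label{super}\\
 P_{\lambda/\kappa}(s)=\sum\ \prod_{k=1}^m\Big(s_k^{|\lambda^k|-|\lambda^{k-1}|}
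 \prod_\square\frac{b_{\lambda^{k-1}}(\square)}{b_{\lambda^k}(\square)}\Big).
 \label{tableau}
\end{gather}
The last sum is over chains $\kappa=\lambda^0\subset\dots\subset\lambda^m=\lambda$ of
horizontal strips. The box $\square$ runs over those boxes of $\lambda^k$ whose row
meets the $k$th strip and whose column does not.

Suppose first that $\beta$ is an integer $\ge m$. To the pair $(\mu,\nu)$ attach the
partition $\lambda$ with
\[
 \lambda_i=n+\mu_i\quad(i\le m),\qquad \lambda'_j=m+\beta+\nu_j\quad(j\le n),\qquad
 \lambda_{m+1}=n .
\]
It consists of a rectangle with $m+\beta$ rows and $n$ columns, with $\mu$ attached on
the right and $\nu'$ below. A term of \eqref{super} vanishes unless $\kappa_1\le n$
and all columns of $\lambda/\kappa$ have length at most $m$. So
$\kappa'=\sigma+(\beta^n)$, where $\sigma$ is a partition with
$\nu_j\le\sigma_j\le\nu_j+m$. Write $\bt^\beta=(t_1\cdots t_n)^\beta$ and
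$\zeta_{\mu\nu}=g^{n\beta+|\nu|}\tilde b_{\nu+(\beta^n)}$. We define
\begin{equation}\label{J}
 J_{\mu\nu}=\frac{\varphi(P_\lambda)}{\zeta_{\mu\nu}\bt^\beta}
 =\sum_\sigma g^{|\sigma|-|\nu|}\,\frac{B_\sigma}{B_\nu}\,
 P_{\lambda/\kappa}(s)\,\tilde P_\sigma(t),
\end{equation}
where
\begin{equation}\label{B}
 B_\sigma=\frac{\tilde b_{\sigma+(\beta^n)}}{\tilde b_{(\beta^n)}}
 =\tilde b_\sigma\prod_{j=1}^n
 \frac{\big(\beta+\frac{n-j+1}g\big)_{\sigma_j}\big(1+\frac{n-j}g\big)_{\sigma_j}}
 {\big(\frac{n-j+1}g\big)_{\sigma_j}\big(\beta+1+\frac{n-j}g\big)_{\sigma_j}}.
\end{equation}

The last expression in \eqref{J} is rational in $\beta$ and has positive
coefficients for all $\beta>0$. This is clear for $B_\sigma/B_\nu$. In
\eqref{tableau}, $\lambda^k$ has rows $n+\mu^k_i$ for $i\le m$ and columns
$\beta+\sigma^k_j$ for $j\le n$, and the set of chains $(\mu^k,\sigma^k)$ does not
depend on $\beta$. The parameter $\beta$ enters only through the legs
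$\beta+\sigma^k_j-i$ of boxes $(i,j)$ with $i\le m$ and $j\le n$. Row $i\le m$ can
meet the $k$th strip only if $i\le k$. Also $\sigma_j^k\ge k$, because the column must
reach $\sigma_j^m=\nu_j+m$ in $m-k$ further steps. These legs are therefore at least
$\beta$. From now on \emph{$J_{\mu\nu}$ is defined for all real $\beta>0$ by this
rational expression}.

Each $p_r$, and hence $\varphi(P_\lambda)$, is annihilated by $\p_{s_i}-\p_{t_j}$ on
$s_i+gt_j=0$. For integer $\beta\geq m$, this is condition \eqref{U} for
$J_{\mu\nu}$. By rationality, $J_{\mu\nu}\in U$ for all $\beta>0$. In the term
$\sigma=\nu$, every strip meets each of the first $n$ columns, so that
\[
 J_{\mu\nu}=(s_1\cdots s_m)^nP_\mu(s)\tilde P_\nu(t)
 +\text{terms of higher degree in }t .
\]
The $J_{\mu\nu}$ are thus linearly independent. In each degree, their number equals
the number of leading monomials allowed by Lemma~\ref{lem:lead}(i). They form a basis
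of $U$.

Next we compute the action of three operators on this basis. Write
$\Lambda=(\mu,\nu)$ and $|\Lambda|=|\mu|+|\nu|$. Let $\Lambda^\pm$ denote pairs with
one box more or less. A box in row $i$ and column $j$ has content $c=j-1-g(i-1)$. The
boxes of $\Lambda$ are given the contents of their positions in $\lambda$, namely
$(i,n+k)$ with $k\le\mu_i$ and $(m+\beta+k,j)$ with $k\le\nu_j$. This makes sense for
real $\beta$.

\begin{lemma}\label{lem:action}
Let $\cK=\frac12[\cD,[\cD,p_2]]$. For all $\beta>0$,
\begin{gather*}
 p_1J_\Lambda=\sum_{\Lambda^+}\pi^+(\Lambda^+,\Lambda)J_{\Lambda^+},\qquad
 \cD J_\Lambda=\sum_{\Lambda^-}\pi^-(\Lambda,\Lambda^-)J_{\Lambda^-},\\
 \cK J_\Lambda=\Big(12\sum_{\square\in\Lambda}c(\square)+u_{|\Lambda|}\Big)J_\Lambda ,
\end{gather*}
where $u_{|\Lambda|}$ depends on $\Lambda$ only through $|\Lambda|$. The $\pi^\pm$ are
rational functions of $\beta$, no $\pi^+$ is identically zero, and
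$\pi^-(\Lambda,\Lambda^-)/\pi^+(\Lambda,\Lambda^-)=h_\Lambda/h_{\Lambda^-}$.
\end{lemma}

\begin{proof}
In $N$ ordinary variables $z_a$, the Pieri rule \cite[Ch.~VI]{mac} and the known
action of the Laguerre operator (see \cite[\S2]{bf}) read, in the present
normalization,
\begin{equation}\label{pieri}
 p_1P_\kappa=\sum_\lambda\pi_{\lambda/\kappa}P_\lambda,\qquad
 \cD_N^{g,\alpha}P_\lambda=\sum_\kappa\pi_{\lambda/\kappa}\frac{b_\kappa}{b_\lambda}
 (c+gN)\big(c+\alpha+1+g(N-1)\big)P_\kappa .
\end{equation}
Here $\lambda/\kappa$ is a single box of content $c$, and $\pi_{\lambda/\kappa}>0$. A
direct computation shows that $\frac12[\cD_N^{g,\alpha},[\cD_N^{g,\alpha},p_2]]$
equals
\[
 6\Big(\sum_az_a^2\p_a^2+2g\sum_{a\ne b}\frac{z_a^2}{z_a-z_b}\p_a\Big)
\]
plus an affine function of the Euler operator. This is the eigenoperator of the Jack
polynomials. Its eigenvalue on $P_\lambda$ is $12\sum_{\square\in\lambda}c(\square)$
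plus an affine function of $|\lambda|$, with coefficients polynomial in $N$ and
$\alpha$.

By \eqref{powersums}, the operator $\bt^\beta\cD\,\bt^{-\beta}$ acts on polynomials in
the $p_r$ by the same formula as $\cD_N^{g,\alpha}$, with $N$ replaced by
$p_0=m-n/g$. The identities above are polynomial in $N$. They therefore hold for
$\varphi(P_\lambda)$ with $N=p_0$.

Let $\beta\ge m$ be an integer. The only box that can be added to $\lambda$ and does
not give a pair $\Lambda^+$ is $(m+1,n+1)$. The resulting polynomial vanishes by
\eqref{super}. The only box that can be removed and does not give a pair $\Lambda^-$
is $(m+\beta,n)$. For this box $c+\alpha+1+g(p_0-1)=0$, precisely because
$\alpha=g\beta$. This proves the three expansions, with $\pi^+>0$. The $J_\Lambda$ are
rational in $\beta$, and they are regular and independent at every $\beta>0$. So the
expansions hold for all $\beta>0$, with rational coefficients.

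It suffices to check the last assertion for integer $\beta\geq m$. By \eqref{pieri},
$\pi^-/\pi^+$ is the ratio of the values at $\Lambda$ and $\Lambda^-$ of
\begin{equation}\label{hprime}
 \frac1{\zeta_\Lambda^2\,b_\lambda}\prod_{\square\in\Lambda}
 (c+gp_0)\big(c+\alpha+1+g(p_0-1)\big).
\end{equation}
Cut $\lambda$ into $\mu$, the top $m\times n$ rectangle, and the rows below the $m$th.
Since $b_\kappa\tilde b_{\kappa'}=1$, we get
\[
 b_\lambda=\frac{b_\mu}{\tilde b_{\nu+(\beta^n)}}\prod_{i,j}\frac{e_{ij}+g}{e_{ij}+1}.
\]
The product over boxes in \eqref{hprime} is
\[
 b_\mu N_m^{g,\alpha}(\mu)\cdot g^{2|\nu|}\prod_j
 \Big(\beta+\frac{n-j+1}g\Big)_{\nu_j}\Big(1+\frac{n-j}g\Big)_{\nu_j}.
\]
Together with \eqref{B}, these formulas show that \eqref{hprime} is $h_\Lambda$ times
a factor independent of $\Lambda$.
\end{proof}

In particular, $\cD$ maps $U$ into itself and lowers degrees by one. So
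$\hat L_{\mu\nu}$ is a finite sum, and these polynomials form another basis of $U$.
From $[\cD,\cE]=\cD$ we get $(\cE-\cD)e^{-\cD}=e^{-\cD}\cE$. With \eqref{gauge}, this
proves Theorem~\ref{thm:main}(a).

For integer $\beta\ge m$, the products $\bt^\beta\hat L_{\mu\nu}$ are, up to
normalization, super-Laguerre polynomials of \cite{dh} at a special parameter value.
For general $\beta$ they are not polynomials.

\subsection{Orthogonality and completeness}

Let $F\in U$ and $f=F/\tau$. The bound of Lemma~\ref{lem:lead}(ii) holds for each
monomial, and $s_i\p_{s_i}\tau/\tau$ and $t_j\p_{t_j}\tau/\tau$ are bounded. Hence
$f$, $x_i\p_{x_i}f$ and $y_j\p_{y_j}f$ are bounded on $\cC$ by a polynomial. In
particular $\Phi f\in L^2(\cC)$. For two such functions $\psi_k=\Phi f_k$,
\[
 \psi_2H\psi_1-\psi_1H\psi_2=
 \operatorname{div}\big(\Phi^2(f_1\nabla f_2-f_2\nabla f_1)\big).
\]
The left side is integrable, because $H$ preserves $\Phi U/\tau$. The vector field on
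the right is bounded by a polynomial times $\Phi^2(\sum1/x_i+\sum1/y_j)$. Since
$\alpha,\beta,g>0$, this bound is continuous on $\overline\cC$, vanishes on the
boundary, and has Gaussian decay. Integrate over a translate of $\cC$ into its
interior and let the translation tend to zero. We find that $H$ is symmetric on
$\Phi U/\tau$, so that different energy levels are orthogonal.

For completeness, let $\chi\in L^2(\cC)$ be orthogonal to all $\psi_{\mu\nu}$. Since
$U\supset\tau^2\cP$, it is orthogonal to $\Phi\tau\cP$. Extend $\chi\Phi\tau$ to
$\R^d$ so that it is invariant under sign changes and under permutations within each
species. All its moments vanish. Its Fourier transform is entire, so $\chi=0$.

It remains to treat states of equal energy. For real $F,G\in U$ put
\[
 (F,G)=\int_\cC\big(e^{-\cD}F\big)\big(e^{-\cD}G\big)\frac{\Phi^2}{\tau^2}\,dx\,dy .
\]
Homogeneous polynomials of different degrees are orthogonal for this form, and the
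operators $e^{\cD}p_re^{-\cD}$ are symmetric. Their homogeneous components of
opposite degrees are therefore adjoint to each other. Take $r=1$. Since
$[\cD,p_1]=2\cE+\text{const}$, the components of degrees $1$ and $-1$ are $p_1$ and
$\cD$, which are thus adjoint. For $r=2$, the component of degree $0$ is $\cK$, which
is thus symmetric.

For integer $\beta$, the boxes that can be added to a given partition have distinct
contents. Outside a countable set of values of $\beta$, the same is then true for
every pair $\Lambda$, and all $\pi^+$ are nonzero. Fix such a $\beta$. We prove the
orthogonality of the $J_\Lambda$ by induction on $|\Lambda|$.

Let $k_\Lambda$ be the eigenvalue of $\cK$. Given $\Lambda$ with $|\Lambda|>0$, choose
some $\Lambda^-$. Let $\Pi$ be a polynomial equal to $1$ at $k_\Lambda$ and to $0$ at
the eigenvalues of the other pairs obtained by adding a box to $\Lambda^-$. Then
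$\Pi(\cK)p_1J_{\Lambda^-}=\pi^+(\Lambda,\Lambda^-)J_\Lambda$. For
$|\Gamma|=|\Lambda|$ this gives
\[
 \pi^+(\Lambda,\Lambda^-)\,(J_\Lambda,J_\Gamma)
 =\Pi(k_\Gamma)\,(J_{\Lambda^-},\cD J_\Gamma).
\]
By induction, the last factor vanishes unless $\Gamma$ is obtained by adding a box to
$\Lambda^-$. In that case $\Pi(k_\Gamma)=0$ unless $\Gamma=\Lambda$. For
$\Gamma=\Lambda$ we obtain
\[
 \frac{(J_\Lambda,J_\Lambda)}{(J_{\Lambda^-},J_{\Lambda^-})}
 =\frac{\pi^-(\Lambda,\Lambda^-)}{\pi^+(\Lambda,\Lambda^-)}
 =\frac{h_\Lambda}{h_{\Lambda^-}}.
\]
By Lemma~\ref{lem:lead}(ii) and dominated convergence, all the integrals are
continuous in $\beta>0$. Orthogonality and \eqref{norm} therefore hold for every
$\beta>0$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Jacobi-type polynomials and examples}

The potential is the sum of $\rho^2=|x|^2+|y|^2=p_1$ and a function homogeneous of
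degree $-2$. So $H$ has an angular part, acting on the intersection of $\cC$ with the
unit sphere. In the variables $s_i$, $t_j$ this region is a simplex.

\begin{corollary}
The functions $\Phi F/\tau$, with $F\in U$ homogeneous and $\cD F=0$, restrict to a
complete system of eigenfunctions of the angular part of $H$. If $\deg F=mn+N$, the
eigenvalue is $K(K+d-2)$ with $K=\frac12(E_0-d)+2N$. Different values of $N$ give
orthogonal functions.
\end{corollary}

\begin{proof}
For such an $F$, the function $\Phi F/\tau$ is an eigenfunction of $H$ with energy
$2K+d$. It equals $\rho^Ke^{-\rho^2/2}$ times a function of the angles. This gives the
eigenvalue and the orthogonality. Since $\cD$ is adjoint to $p_1$, we have
$U=\bigoplus_kp_1^k\ker\cD$. On the sphere $p_1=1$, so these functions span
$\Phi U/\tau\supset\Phi\tau\cP$ there. The last space is dense by the
Stone--Weierstrass theorem.
\end{proof}

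The ground state of $H$ contains $\hat L_{\emptyset\emptyset}=J_{\emptyset\emptyset}$,
which has positive coefficients. For $n=1$ and any $m$ it is
\[
 J_{\emptyset\emptyset}=\sum_{k=0}^m\frac{(\beta+1/g)_k}{(\beta+1)_k}\,
 (gt)^k\,e_{m-k}(s),
\]
where $e_k$ is the elementary symmetric polynomial.

For $m=n=1$, put $z=(t-s)/(t+s)$. On the sphere, $\tau$ is proportional to
$\beta+\alpha-(\beta-\alpha)z$, and $J_{\emptyset\emptyset}$ is proportional to
$\beta+\alpha+2-(\beta-\alpha)z$. These are the denominator and the first member of
the $X_1$-Jacobi family. The angular part of $H$ is four times the extended Scarf~I
Hamiltonian of \cite{q09}, with $A=\frac12(\alpha+\beta+1)$ and
$B=\frac12(\beta-\alpha)$.

\section{General potentials of oscillator type}\label{s3}

Let $W$ be a finite reflection group of $\R^d$, possibly trivial. Let $a$ run over
unit normals to its mirrors, one for each mirror. We extend the scalar product
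bilinearly to $\C^d$. In this section $\cP=\C[x]^W$, and $\cP_N$ consists of its
elements of degree at most $N$. For $W$-invariant numbers $k_a$, put
\[
 V_0=(x,x)+\sum_a\frac{k_a(k_a-1)}{(a,x)^2},\qquad H_0=-\Delta+V_0,\qquad
 \Phi=e^{-\frac12(x,x)}\prod_a(a,x)^{k_a}.
\]
Let $V$ be a $W$-invariant rational function. Given $k_a$ and a nonzero
$\tau\in\cP$, let $U$ be the span of those $F\in\cP$ for which $\Phi F/\tau$ solves
$(-\Delta+V)\psi=E\psi$ for some $E$. We call $H=-\Delta+V$ \emph{exceptional} if, for
some choice of $k_a$ and $\tau$,
\begin{equation}\label{codim}
 \dim\cP_N-\dim(U\cap\cP_N)=O(N^{d-1}).
\end{equation}
For $d=1$ this is the usual requirement that only finitely many degrees be missing.
The trivial group then gives the Hermite case and $W=\mathbb Z_2$ the Laguerre case.
The Hamiltonian \eqref{H} is exceptional with $W=B_m\times B_n$, because there
$U\supset\tau^2\cP$.

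\begin{theorem}\label{thm:bochner}
$H$ is exceptional if and only if, for some $k_a$,
\begin{equation}\label{form}
 V=V_0+\mathrm{const}+\sum_{\ell\in\cA}\frac{M_\ell(M_\ell+1)}{\ell(x)^2},\qquad
 \ell(x)=(\gamma_\ell,x)-c_\ell,\quad(\gamma_\ell,\gamma_\ell)=1 .
\end{equation}
Here $\cA$ is a finite set of complex affine hyperplanes other than the mirrors, the
$M_\ell$ are positive integers, and the locus equations
\begin{equation}\label{locus}
 \p_{\gamma_\ell}^{\,2j-1}\Big(V-\frac{M_\ell(M_\ell+1)}{\ell(x)^2}\Big)=0
 \quad\text{on }\ell(x)=0,\qquad j=1,\dots,M_\ell,
\end{equation}
hold for every $\ell\in\cA$. In that case there are a nonzero differential operator
$S$ with rational coefficients and a constant $c$ such that $HS=S(H_0+c)$.
\end{theorem}

The new point is that polynomial eigenfunctions alone force \eqref{form} and
\eqref{locus}. The converse and the construction of $S$ adapt arguments of
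\cite{cfv,co,bc}, and we include them for completeness.

\subsection{Determination of poles}

Assume \eqref{codim}. Let $Z$ be an irreducible component of the polar set of $V$
that is not a mirror. Near a generic point of $Z$, take coordinates $(r,y)$ with
$Z=\{r=0\}$. Let $\cO$ be the ring of holomorphic functions of $y$ on a small
connected neighbourhood. Let $o$ be the order of $\tau$ along $Z$. The space
$\cM=\Phi U/\tau$ is invariant under $H$, and its elements have expansions
$\psi=\sum_{j\ge-o}\psi_j(y)r^j$.

\medskip\noindent\emph{Step 1.} Call $j\ge-o$ \emph{bad} if some nonzero differential
operator $\Theta$ in $y$, with coefficients in $\cO$, annihilates $\psi_j$ for all
$\psi\in\cM$ with $\psi=O(r^j)$. We show that only finitely many $j$ are bad.

Let $f$ be the reduced equation of the orbit $WZ$. It is invariant, since a
reflection that changed its sign would make it vanish on a mirror. Filter $\cP$ by the
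ideals $f^i\cP$. The codimension in \eqref{codim} is the sum of the codimensions in
the successive quotients. For $F=f^iG$ and $j=i-o$, the coefficient $\psi_j$ is a
fixed unit times $G|_Z$. The restrictions $G|_Z$ arising from $F\in\cP_N$ fill a space
of dimension at least $CN^{d-1}$ for large $N$, where $C>0$ does not depend on $i$.

Now let $j$ be bad and $d\ge2$. Choose a hyperplane section $Y$ of $Z$ that is
noncharacteristic for $\Theta$ at some point. By uniqueness in the Cauchy problem,
the restrictions $G|_Z$ arising from $F\in U$ are determined by a fixed number of
derivatives of $G$ along $Y$. Since $\dim Y=d-2$, they fill a space of dimension
$O(N^{d-2})$. For $d=1$ they all vanish. Each bad $j$ thus contributes at least
$(C-o(1))N^{d-1}$ to the codimension, and the claim follows.

\medskip\noindent\emph{Step 2.} Let $j_0\geq-o$ exceed all bad indices. Let $\cN$ be
the span of the spaces $H^k\big(r^{j_0}\cO[[r]]\big)$, $k\ge0$. We show that every
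element of $\cN$ is $O(r^{-o})$.

For $i<-o$, the coefficient of $r^i$ in $H^k\psi$ is a finite sum
$\sum_{j\ge-o}\Theta_j\psi_j$, with differential operators $\Theta_j$ in $y$. This sum
vanishes on $\cM$. The largest $j$ with $\Theta_j\ne0$, if there is one, is therefore
bad. So the sum vanishes on $r^{j_0}\cO[[r]]$, as required.

\medskip\noindent\emph{Step 3.} We determine the leading singularity. Let $p\ge1$ be
the order of the pole of $V$. Suppose that $p\ge3$, or that $Z$ is isotropic, meaning
$(\nabla r,\nabla r)=0$ on $Z$. Then for $u\in\cO$
\[
 H(r^ju)=r^{j-p}\,\Xi_ju+O(r^{j-p+1}),
\]
and $\Xi_j$ is a nonzero operator for every $j$. Indeed, it is multiplication by the
leading coefficient of $V$, except when $p=1$ and $j\ne0$. In that case it is of first
order, with principal part $-2j\nabla r\cdot\nabla$. Products of nonzero differential
operators are nonzero, so $\cN$ has poles of unbounded order. This contradicts Step~2.

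Hence $p\le2$ and $Z$ is not isotropic. We may take $r$ to be the distance along the
normals to $Z$. After conjugation by the square root of the Jacobian, which is a unit,
\[
 H=-\p_r^2+\sum_{i\ge-2}C_ir^i .
\]
Here $C_{-2}$ and $C_{-1}$ are functions of $y$, and the other $C_i$ are differential
operators in $y$. The second-order part of $C_1$ is a nonzero multiple of the second
fundamental form of $Z$. Now
$H(r^ju)=\big(C_{-2}-j(j-1)\big)ur^{j-2}+\cdots$. By Step~2, this factor vanishes
identically for some integer $j$. So $C_{-2}=M(M+1)$ for an integer $M\ge0$, and the
factor is
\[
 \eta(j)=(M+j)(M+1-j).
\]
Descending from large exponents in steps of two, we reach every exponent $j\ge M$ with
an arbitrary leading coefficient. Thus $\cN\supset r^M\cO[[r]]$. On the other hand,
\begin{equation}\label{forbidden}
 \text{no element of $\cN$ has a leading exponent } j\le M-1
 \text{ with } j\equiv M+1\!\!\pmod 2,
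\end{equation}
because $\eta$ would never vanish on further descent.

\medskip\noindent\emph{Step 4.} We show that $C_{-1}=C_1=\dots=C_{2M-1}=0$. This is an
operator version of the conditions in \cite{dg,gv}. Suppose that $C_{e-2}$ is the
first nonzero operator in the list, so that $e$ is odd and $1\le e\le2M+1$. Choose $u$
with $C_{e-2}u\ne0$.

The series $H^i(r^Mu)$ starts at the exponent $M-2i$. Its terms of the other parity
start at $M-2i+e$ or later. For $i=M+1$, the coefficient of $r^{-M-2}$ vanishes since
$\eta(-M)=0$, and the coefficient of $r^{e-M-2}$ is
\[
 \sum_{i=0}^M\ \prod_{0\le k<i}\eta(M-2k)\prod_{i<k\le M}\eta(M-2k+e)\cdot C_{e-2}u .
\]
We have $\eta(j)>0$ for $-M<j\le M$, so each first product is positive. Each second
product is positive, unless it contains the factor $\eta(M+1)=0$. For $i=M$ it is
empty. The coefficient is therefore a positive multiple of $C_{e-2}u$.

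Any lower terms of $H^{M+1}(r^Mu)$ have exponents among $-M,-M+2,\dots$. Remove them
one at a time by subtracting series $H^i(r^Mu')$ with $i\le M$. In those series the
terms of the other parity start at $e-M$ or later. We are left with an element of
$\cN$ with leading exponent $e-M-2\le M-1$, against \eqref{forbidden}.

\medskip\noindent\emph{Step 5.} Since $Z$ is a pole and $C_{-1}=0$, we have $M\ge1$.
Then $C_1=0$, the second fundamental form vanishes, and $Z$ is a hyperplane. The
coordinates can now be taken Cartesian, and Step~4 gives \eqref{locus}.

Finally, take any eigenfunction $\psi\in\cM$, so that $V=E+\Delta\psi/\psi$. Near a
generic point of a mirror, $\psi$ is $(a,x)^k$ times a unit that is even under the
reflection. The polar part of $V$ there is $k(k-1)/(a,x)^2$. After subtracting all
polar parts from $V$, we are left with a polynomial. Along generic rays
$\Delta\psi/\psi=(x,x)+O(1)$, so this polynomial is $(x,x)+\text{const}$. This proves
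\eqref{form}.

\subsection{Wavefunctions and intertwining operator}

Conversely, assume \eqref{form} and \eqref{locus}. Put $\tau=\prod\ell^{M_\ell}$,
which is invariant for the same reason as $f$ above. Near a generic point of
$\ell\in\cA$, write $r=\ell(x)$ and $M=M_\ell$, and use Cartesian coordinates. Let
$\cQ_\ell$ be the space of germs
\[
 r^{-M}u_1+r^{M+1}u_2,\qquad u_1,\,u_2\text{ holomorphic},\quad u_1\text{ even in }r .
\]
By \eqref{locus}, $H$ preserves $\cQ_\ell$. Near a generic point of a mirror, $H$
preserves the germs that are $(a,x)^{k_a}$ times an even holomorphic function.

It follows that $T=(\tau/\Phi)H(\Phi/\tau)$ preserves the space $U'$ of all
$F\in\cP$ with $\Phi F/\tau\in\cQ_\ell$ for every $\ell$. If $\deg F=N$, then
$TF=(2N+\text{const})F$ plus terms of lower degree. So $T$ is diagonalizable on $U'$.
Since $U'\supset\tau^2\cP$, condition \eqref{codim} holds.

To construct $S$, put $\operatorname{ad}A=HA-AH_0$. Let $\cS$ be the span of the
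operators $\operatorname{ad}^k\tau$, $k\ge0$. We claim that the principal symbol
$\sigma(x,\xi)$ of any $A\in\cS$ is polynomial in $x$.

Near a generic point of $\ell\in\cA$, every $A\in\cS$ maps holomorphic germs into
$\cQ_\ell$. Its coefficients therefore have poles of order at most $M_\ell$. If
$\sigma$ had a pole, the symbols $(-2\xi\cdot\p_x)^k\sigma$ of $\operatorname{ad}^kA$
would have poles of unbounded order, which is impossible.

Near a generic point of a mirror $r=0$, with reflection $w$, let
$D=\p_r-k_ar^{-1}w$ be the Dunkl operator. On even functions, both $H$ and $H_0$ equal
$-D^2-\Delta_y$ plus an even holomorphic function. The commutator of $D$ with a
holomorphic function $u$ is $\p_ru$ plus a holomorphic function times $w$. Hence $A$
acts on even functions as a sum of terms $u\,D^i\p_y^{\,\iota}$ with $u$ holomorphic,
and $\sigma$ is holomorphic. The claim follows.

Assign to $u(x)\p^{\,\iota}$, with $u$ rational, the weight $\deg u+|\iota|$. The map
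$\operatorname{ad}$ does not increase weights. So the principal symbols of elements of
$\cS$ are polynomials of total degree at most $\deg\tau$ in $(x,\xi)$. Thus $\cS$ is
finite-dimensional, and any eigenvector of $\operatorname{ad}$ in $\cS$ can be taken
as $S$. This completes the proof of Theorem~\ref{thm:bochner}.

\subsection{Extensions without real poles}

The rational terms added to the radial oscillator in \cite{q09} have no pole on the
real line. In several dimensions, the same requirement forces separation.

\begin{theorem}\label{thm:sep}
Let $V$ be a real exceptional potential, written as in \eqref{form}. Suppose that
$k_a(k_a-1)\ge0$ for all $a$ and that no $\ell\in\cA$ vanishes at a real point. Then,
in suitable orthonormal coordinates,
\[
 V=V_1(x_1)+\dots+V_q(x_q)+V_0'(x_{q+1},\dots,x_d)+\mathrm{const},
\]
where the $V_i$ are one-dimensional exceptional potentials and $V_0'$ is an unextended
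Calogero potential. In particular:
\begin{enumerate}
\item[(a)] If $W$ is trivial, then
$V=\sum_{i=1}^d\big(x_i^2-2(\log\tau_i)''(x_i)\big)+\mathrm{const}$, where each
$\tau_i$ is a Wronskian of Hermite polynomials without real zeros.
\item[(b)] If $W$ is irreducible of rank $d\ge2$ and all $k_a>1$, then
$V=V_0+\mathrm{const}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A hyperplane without real points has $\gamma_\ell$ real and $c_\ell$ nonreal. Since
$V$ is real, its complex conjugate also belongs to $\cA$. We call the members of $\cA$
\emph{extra} hyperplanes, and we disregard mirrors with $k_a(k_a-1)=0$. Every
remaining hyperplane $\ell$ has a positive coefficient $\epsilon_\ell$ in $V$. Call
two hyperplanes \emph{oblique} if they are neither parallel nor orthogonal. We show
that no extra hyperplane is oblique to another hyperplane.

Suppose otherwise, and let $\Pi$ be the real plane spanned by the normals of such a
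pair. Regard all hyperplanes with normals in $\Pi$ as lines in $\Pi\otimes\C$. Let an
extra line $\ell$ pass through a point $X$. The pole at $X$ in the equation $j=1$ of
\eqref{locus} must cancel, which gives
\begin{equation}\label{balance}
 \sum_{\ell'\ni X,\ \ell'\ne\ell}\epsilon_{\ell'}\,
 \frac{\cos\phi_{\ell'}}{\sin^3\phi_{\ell'}}=0 .
\end{equation}
Here $\phi_{\ell'}$ is the oriented angle from $\ell$ to $\ell'$.

Among the points where an extra line meets an oblique line, choose $X$ with
$|\operatorname{Im}X|$ maximal. Orient the normals of the extra lines through $X$ so
that $\delta_\ell=(\gamma_\ell,\operatorname{Im}X)=\operatorname{Im}c_\ell>0$. If two
of these normals make an angle $\vartheta$, then
\[
 |\operatorname{Im}X|^2=
 \frac{\delta_\ell^2+\delta_{\ell'}^2-2\delta_\ell\delta_{\ell'}\cos\vartheta}
 {\sin^2\vartheta}.
\]
Replacing $\ell'$ by its conjugate changes the sign of $\delta_{\ell'}$. By
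maximality, $\cos\vartheta\le0$. These normals lie in an open half-plane, so at most
two extra lines pass through $X$. At most one mirror does, because $X\ne0$.

If no mirror passes through $X$, there are exactly two lines, and they are oblique.
Then \eqref{balance} has a single nonzero term, which is impossible.

If a mirror passes through $X$, then some extra line $\ell$ through $X$ makes an angle
$\phi\in(0,\pi/2)$ with it. The second extra line is the mirror image of $\ell$. The
oriented normals of these two lines make the angle $\pi-2\phi$, so $\phi\le\pi/4$.
Equation \eqref{balance} becomes
\[
 \epsilon_{\rm mirror}\frac{\cos\phi}{\sin^3\phi}
 +\epsilon_\ell\frac{\cos2\phi}{\sin^32\phi}=0 .
\]
The first term is positive and the second is nonnegative, which is again impossible.

Take the distinct directions $\gamma_\ell$ as the first $q$ coordinate axes. Each
mirror normal is one of these axes or is orthogonal to all of them. This gives the
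decomposition of $V$, and also (b). The equations \eqref{locus} reduce to the same
equations for each $V_i$. If $V_i$ contains a mirror term, it is even. So $V_i$ is
exceptional by Theorem~\ref{thm:bochner}.

For trivial $W$, each $V_i$ is rational, equals $x_i^2+O(1)$ at infinity, and has
trivial monodromy by \eqref{locus} and \cite{dg}. By Oblomkov's theorem \cite{obl},
such a potential is $x_i^2-2(\log\tau_i)''$ up to a constant, where $\tau_i$ is a
Wronskian of Hermite polynomials. Taking $\tau_i=1$ for $i>q$, we obtain (a).
\end{proof}

\section{Final comments}\label{s4}

We have obtained complete systems of exceptional orthogonal polynomials in any number
of variables, of Laguerre type on a chamber and of Jacobi type on a simplex. They
solve a many-body Hamiltonian that does not split into smaller subsystems. By
Theorem~\ref{thm:bochner}, this Hamiltonian is intertwined with an uncoupled Calogero
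Hamiltonian, just as the potentials of \cite{q09} are with conventional ones.

Theorem~\ref{thm:sep} explains why such examples cannot be reached by adding terms
without real poles to a repulsive Calogero model. That hypothesis cannot be weakened
to regularity inside the chamber. For $n=1$, $g>1$ and $\beta\ge\frac12$, all mirror
couplings in \eqref{H} are nonnegative, and the real poles of the added term lie only
on the edges $x_i=y_1=0$.

Several points are left open. We have not evaluated the common factor in
\eqref{norm}, which is an integral of Selberg type. Theorem~\ref{thm:sep} does not
cover attractive couplings, and Theorem~\ref{thm:bochner} concerns the flat metric
with an isotropic oscillator. Finally, Theorem~\ref{thm:bochner} reduces the search
for further positive weights to a geometric problem that we have not solved: to list
the solutions of \eqref{locus} whose hyperplanes avoid the open chamber.

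\appendix
\section{Gauge transformation of the many-body Hamiltonian}

We treat the two species together, as in \cite{sv04,sv05}. Put
$(z_a,\varepsilon_a)=(s_i,1)$ for the first species and
$(z_a,\varepsilon_a)=(-gt_j,-1/g)$ for the second. Then
\[
 \Delta=\sum_a\varepsilon_a^{-1}(4z_a\p_a^2+2\p_a),\qquad
 p_r=\sum_a\varepsilon_az_a^r .
\]
Because $\alpha=g\beta$, the function $\psi_0=\Phi/(\tau\bt^\beta)$ is proportional to
\[
 \prod_{a<b}|z_a-z_b|^{g\varepsilon_a\varepsilon_b}
 \prod_a|z_a|^{\frac12\alpha\varepsilon_a+\frac14}\;e^{-\frac12p_1}.
\]
In computing $\Delta\psi_0/\psi_0$, the three-body terms cancel because the cyclic
sum of $z_a/\big((z_a-z_b)(z_a-z_c)\big)$ is zero. The two-body terms proportional to
$\alpha$ cancel by antisymmetry. What remains is
\begin{align*}
 \frac{\Delta\psi_0}{\psi_0}={}&\sum_a\Big(\varepsilon_az_a+
 \frac{\alpha^2\varepsilon_a^2-\frac14}{\varepsilon_az_a}\Big)-(E_0-4mn-4n\beta)\\
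 &+4g\sum_{a<b}\Big(\frac{(g\varepsilon_a\varepsilon_b-1)
 (\varepsilon_bz_a+\varepsilon_az_b)}{(z_a-z_b)^2}
 +\frac{\varepsilon_b-\varepsilon_a}{z_a-z_b}\Big).
\end{align*}
A pair from the same species gives the Calogero interaction. A mixed pair gives
$4(1-g)(s_i-gt_j)/(s_i+gt_j)^2$. So the two sums add up to the potential in \eqref{H},
and
\begin{gather*}
 \psi_0^{-1}H\psi_0=4\cE-4\mathfrak D+E_0-4mn-4n\beta,\\
 \mathfrak D=\sum_a\Big(\varepsilon_a^{-1}(z_a\p_a^2+\p_a)+\alpha\p_a
 +2g\sum_{b\ne a}\frac{\varepsilon_bz_a}{z_a-z_b}\p_a\Big).
\end{gather*}
Returning to $s$ and $t$, one finds $\bt^{-\beta}\mathfrak D\,\bt^\beta=\cD$ and
$\bt^{-\beta}\cE\,\bt^\beta=\cE+n\beta$. This proves \eqref{gauge}.

For both species $1-g\varepsilon_a^2=(1-g)\varepsilon_a$. With
$p_0=\sum_a\varepsilon_a=m-n/g$, it follows that
\begin{equation}\label{powersums}
\begin{gathered}
 \mathfrak Dp_r=r\big(r(1-g)+\alpha\big)p_{r-1}+gr\sum_{k=0}^{r-1}p_kp_{r-1-k},\\
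 \mathfrak D(p_rp_q)-p_r\mathfrak Dp_q-p_q\mathfrak Dp_r=2rq\,p_{r+q-1}.
\end{gathered}
\end{equation}
Since $\mathfrak D$ is of second order and annihilates constants, these formulas
determine its action on all polynomials in the $p_r$. They depend on $m$ and $n$ only
through $p_0$. For $N$ particles of the first species alone, $\mathfrak D$ is
$\cD_N^{g,\alpha}$ and $p_0=N$.

\end{document}
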